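\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\boF}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\sK}{\mathsf K}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mt}[thm]{Main Theorem}
\newtheorem{ml}[thm]{Main Lemma}
\newtheorem{mpr}[thm]{Main Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

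\title[Very flat means flat and constructibly projective]
{Over a Noetherian base, very flat means \\
flat and constructibly projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski and Sl\'avik proved that a finitely presented module over
a finitely presented algebra is very flat over the base ring as soon as
it is flat over it. We replace finite presentation by a condition that
is necessary as well as sufficient. A flat module over a Noetherian ring
$R$ is very flat if and only if it becomes projective over the universal
von Neumann regular ring of~$R$. For a countably generated module, this
says that linear independence in the fibers is an open condition on
$\Spec R$. A relative version holds over every commutative ring and
contains the theorem of Positselski and Sl\'avik. It follows that very
flatness of flat modules over a Noetherian ring descends along any
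homomorphism that is surjective on the spectra. Noetherianity cannot be
dropped: over a certain countable integral domain, very flatness does
not even satisfy faithfully flat descent.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\medskip

\subsection{{}}
Projective modules can be described in two ways. One can say how they
are built, as direct summands of free modules. One can also say how they
are recognized: by a theorem of Raynaud and Gruson~\cite{RG,Pe}, they
are the flat Mittag-Leffler modules that decompose into direct sums of
countably generated ones. It is the second description that shows that
projectivity descends along faithfully flat ring homomorphisms.

Very flat modules were introduced by Positselski~\cite{Pcosh} for the
needs of the theory of contraherent cosheaves, and they come with a
description of the first kind. The aim of this paper is to give one of
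the second kind, and to find out how far descent holds for them.

\subsection{{}}
All rings in this paper are commutative. A module $C$ over a ring $R$ is
\emph{contraadjusted} if $\Ext^1_R(R[r^{-1}],C)$ vanishes for all
$r\in R$. A module $F$ is \emph{very flat} if $\Ext^1_R(F,C)$ vanishes
for all contraadjusted~$C$. Equivalently, $F$ is a direct summand of a
\emph{transfinite extension} of modules $R[r^{-1}]$, that is, of the
union of a continuous well-ordered chain of submodules which starts at
zero and has successive quotients of this form.

An $R$-algebra $S$ is \emph{very flat} if all its localizations
$S[s^{-1}]$ are very flat $R$-modules. It is \emph{universally very
flat} if $T\ot_RS$ is a very flat $T$-algebra for every
$R$-algebra~$T$.

\subsection{{}}
The principal known sufficient condition for very flatness is the
theorem of Positselski and Sl\'avik \cite[Main Theorems 1.1--1.2]{PS}:
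an $R$-flat finitely presented module over a finitely presented
$R$-algebra is very flat over~$R$. This is still the form in which the
result is used; see, e.g., \cite{Ppro}. The condition is far from
necessary.

In the other direction, the set of points where a very flat module has
nonzero fiber is open \cite[Theorem~1.7.6]{Pcosh}. This is not
sufficient, as the abelian group $\boZ\oplus\boQ$ shows.

The closest precedent for an exact criterion is due to Sl\'avik and
Trlifaj~\cite{ST}. They showed that a torsion-free module of finite rank
over a Dedekind domain is very flat if and only if it becomes projective
after one nonzero element is inverted, and they obtained a
Pontryagin-type criterion for locally very flat modules over such
domains. For the larger class of \emph{quite flat} modules, in which
localizations at countable multiplicative sets are allowed, Hrbek,
Positselski and Sl\'avik~\cite{HPS} proved that it contains every
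countably generated flat module over a Noetherian ring.

\subsection{{}}
Every ring $R$ has a universal homomorphism $R\rarrow R^\abs$ to a von
Neumann regular (absolutely flat) ring~\cite{Ol,Wi}. The spectrum of
$R^\abs$ is $\Spec R$ with the constructible topology. We prove that,
for a flat module $F$ over a Noetherian ring~$R$,
\[
 F\text{ is very flat over }R
 \quad\Longleftrightarrow\quad
 R^\abs\ot_RF\text{ is projective over }R^\abs .
\]
No restriction is imposed on the Krull dimension of $R$ or on the size
of~$F$. A relative form of this equivalence holds for algebras over
Noetherian rings, and hence applies to all rings. Combined with generic
freeness, it gives back the theorem of~\cite{PS}.

One consequence concerns the classical fact that flat morphisms of finite
presentation are universally open. For countably generated flat algebras
with geometrically reduced fibers over a Noetherian ring, universal
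openness turns out to be \emph{equivalent} to universal very flatness.
We also construct a very flat $\boZ$-algebra that is not universally
very flat. These two notions are kept apart in~\cite{Pcosh,PS}, but we
know of no earlier example separating them.

\subsection{{}}
By \cite[Theorem~1.11]{PS}, very flatness of flat modules descends along
surjective morphisms of finite type between Noetherian affine schemes.
We remove the finite type assumption. We also remove the Noetherian
assumption for morphisms of finite presentation, by answering a question
raised in \cite[Section~1.4]{PS}.

One would like to remove both assumptions at once, at least for
faithfully flat morphisms, and to have the above criterion over every
ring. Both statements are false. We construct a module that is not very
flat, but becomes very flat after a faithfully flat base change. So over
general rings, no condition that satisfies faithfully flat descent can
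characterize very flatness. Over such rings we characterize only the
very flat modules built from localizations at elements of a Noetherian
subring.

\subsection{{}}
Two ideas are borrowed. The scheme of a Noetherian induction driven by a
``main lemma'' about $F/rF$ and $F[r^{-1}]$ comes from~\cite{PS}. The
reduction to countably generated modules follows the d\'evissage of
Kaplansky and Raynaud--Gruson~\cite{Ka,RG,Pe}. The proofs do not use the
main theorems of~\cite{PS}.

\Section{Outline of the Arguments}

\subsection{Main theorem}
For a ring $\La$, let $\La^\abs$ be the $\La$-algebra with generators
$r^*$, one for each $r\in\La$, and relations
\begin{equation}\label{abs-relations}
 r^2r^*=r,\qquad r(r^*)^2=r^*.
\end{equation}

\begin{mt}\label{mt-noetherian}
A flat module $F$ over a Noetherian ring $R$ is very flat if and only if
$R^\abs\ot_RF$ is a projective $R^\abs$-module.
\end{mt}

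We write $k(\p)$ for the residue field of a prime ideal~$\p$. For
elements $x_1,\dots,x_n$ of an $R$-module $F$, let
$U(x_1,\dots,x_n)\subset\Spec R$ be the set of all $\p$ such that the
images of these elements in $k(\p)\ot_RF$ are linearly independent.

\begin{mt}\label{mt-open}
A countably generated flat module $F$ over a Noetherian ring $R$ is very
flat if and only if the set $U(x_1,\dots,x_n)$ is open for every finite
sequence $x_1,\dots,x_n\in F$.
\end{mt}

\subsection{Relative main theorem}
Let $R$ be an algebra over a ring~$\La$. Call an $R$-module $C$
\emph{$\La$-contraadjusted} if $\Ext^1_R(R[r^{-1}],C)=0$ for all
$r\in\La$. Call an $R$-module $F$ \emph{$\La$-very flat} if
$\Ext^1_R(F,C)=0$ for all such~$C$. Every $\La$-very flat module is very
flat, and for $\La=R$ the two notions coincide.

We say that $F$ is \emph{constructibly projective relative to $\La$} if
$\La^\abs\ot_\La F$ is a projective module over the ring
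$\La^\abs\ot_\La R$.

\begin{mt}\label{mt-relative}
Let $R$ be an arbitrary algebra over a Noetherian ring~$\La$. An
$R$-module is $\La$-very flat if and only if it is flat and
constructibly projective relative to~$\La$.
\end{mt}

Main Theorem~\ref{mt-noetherian} is the case $\La=R$. The theorem
of~\cite{PS} is a special case in which $\La$ is a finitely generated
subring of~$R$; see Corollary~\ref{ps-cor}. The refinement
\cite[Main Theorem~1.5]{PS}, that finitely many localizations suffice,
cannot hold in our generality, as the group
$\bigoplus_p\boZ[p^{-1}]$ shows.

\subsection{Main lemma}
For $\La=R$, part~(b) of the next statement was proved in
\cite[Main Lemma~1.7]{PS} when the $r$-torsion in $R$ is bounded. It was
left open there whether it holds over every ring.

\begin{ml}\label{main-lemma}
Let $\La$ be any ring, $R$ a $\La$-algebra, $r\in\La$, and $F$ a flat
$R$-module. Suppose that $F/rF$ is a $\La$-very flat $R/rR$-module.
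\par\textup{(a)} For every $\La$-contraadjusted $R$-module $C$, the map
\[
 \Ext^1_R(F[r^{-1}],C)\rarrow\Ext^1_R(F,C)
\]
is surjective.
\par\textup{(b)} If $F[r^{-1}]$ is a $\La$-very flat $R[r^{-1}]$-module,
then $F$ is $\La$-very flat.
\end{ml}

\subsection{Main proposition}
In~\cite{PS}, the induction works because a single localization makes the
module free. In our setting there may be no such localization. We deal
with the elements of the module one at a time instead.

\begin{mpr}\label{main-prop}
Let $R$ be an algebra over an integral domain $\La$, let $F$ be a flat
$R$-module that is constructibly projective relative to $\La$, and let
$x\in F$. Then there are a nonzero $t\in\La$, a finitely generated free
$R[t^{-1}]$-module $P$, and an exact sequence
\[
 0\rarrow P\rarrow F[t^{-1}]\oplus P\rarrow F'\rarrow0
\]
such that the $R$-module $F'$ is flat and constructibly projective
relative to $\La$, and the composition $F\rarrow F[t^{-1}]\rarrow F'$
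annihilates~$x$.
\end{mpr}

Inside a Noetherian induction, the main lemma will show that every
extension of $F$ by a $\La$-contraadjusted module is pulled back
from~$F'$. When $F$ is countably generated, we repeat this until every
element is annihilated. The extension is then pulled back from the zero
module, so it splits.

\subsection{Very flat algebras}
An $R$-algebra $S$ has \emph{geometrically reduced fibers} if
$K\ot_RS$ is reduced for every homomorphism from $R$ to a field~$K$. It
is \emph{universally open} if $\Spec(T\ot_RS)\rarrow\Spec T$ is an open
map for every $R$-algebra~$T$.

\begin{thm}\label{algebra-thm}
Let $S$ be a countably generated flat algebra with geometrically reduced
fibers over a Noetherian ring~$R$. Then $S$ is universally very flat if
and only if it is universally open.
\end{thm}

\subsection{Descent and its limits}
Part~(a) and part~(b) of the next theorem each generalize
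\cite[Theorem~1.11]{PS}.

\begin{thm}\label{descent-thm}
Let $R\rarrow S$ be a ring homomorphism that is surjective on the
spectra, and let $F$ be a flat $R$-module for which $S\ot_RF$ is very
flat over~$S$. Then $F$ is very flat over $R$ in each of the following
cases:
\par\textup{(a)} $R$ is Noetherian;
\par\textup{(b)} $S$ is a finitely presented $R$-algebra.
\end{thm}

\begin{thm}\label{counter-thm}
There exist a faithfully flat homomorphism of countable integral domains
$R\rarrow S$ and a countably presented flat $R$-module $F$ such that
$S\ot_RF$ is very flat over $S$, while $F$ is not very flat over~$R$.
The module $R^\abs\ot_RF$ is projective and all the sets
$U(x_1,\dots,x_n)$ are open. Thus Main Theorems~\ref{mt-noetherian}
and~\ref{mt-open} fail over~$R$.
\end{thm}

\Section{Main Lemma and Main Proposition imply the Countable Case}

We begin with three standard lemmas.

\begin{lem}\label{basic-lem}
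Let $R$ be a $\La$-algebra and $R'$ an $R$-algebra.
\par\textup{(a)} The $\La$-very flat $R$-modules are the direct summands
of transfinite extensions of the modules $R[r^{-1}]$, $r\in\La$. They
are flat of projective dimension at most~$1$, and their class is closed
under transfinite extensions.
\par\textup{(b)} The functor $R'\ot_R{-}$ preserves $\La$-very flatness.
So does restriction of scalars from $R[t^{-1}]$ to $R$, for $t\in\La$.
\par\textup{(c)} For a flat $R$-module $F$ and an $R'$-module $N$, one
has $\Ext^i_R(F,N)\simeq\Ext^i_{R'}(R'\ot_RF,N)$ for all~$i$.
\par\textup{(d)} If $C$ is a $\La$-contraadjusted $R$-module and
$r\in\La$, then $C/rC$ is a $\La$-contraadjusted $R/rR$-module.
\end{lem}

\begin{proof}
Part~(a) follows from the Eklof lemma and the Eklof--Trlifaj theorem
(\cite{ET}, \cite[Corollary~6.14]{GT}), as the modules $R[r^{-1}]$ are
flat of projective dimension at most~$1$. Part~(b) follows from~(a),
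because a filtration with flat quotients survives base change. For~(c),
tensor a projective resolution of $F$ with~$R'$. In~(d), the functors
$\Ext^1_R(R[s^{-1}],{-})$ are right exact, so they vanish on $C/rC$ for
$s\in\La$; now apply~(c).
\end{proof}

\begin{lem}\label{abs-lem}
Let $\La$ be a ring.
\par\textup{(a)} The map $\Spec\La^\abs\rarrow\Spec\La$ is bijective, and
the local ring of $\La^\abs$ at the point over $\p$ is $k(\p)$. In
particular, all $\La^\abs$-modules are flat. For any $\La$-algebra $R$,
every homomorphism from $R$ to a field factorizes through
$\La^\abs\ot_\La R$.
\par\textup{(b)} For every $\La^\abs$-algebra $B$ and $r\in\La$, one has
$B\simeq B/rB\times B[r^{-1}]$.
\par\textup{(c)} If $\La$ is an integral domain, then $\La^\abs$ is a
filtered inductive limit of $\La$-algebras $\La_X$, for each of which
there is a nonzero $t\in\La$ with $\La[t^{-1}]=\La_X[t^{-1}]$.
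\par\textup{(d)} Let $\La\rarrow\La'$ be a homomorphism, $R$ a
$\La$-algebra, and $R'$ an algebra over $\La'\ot_\La R$. If an
$R$-module $F$ is constructibly projective relative to $\La$, then the
$R'$-module $R'\ot_RF$ is constructibly projective relative to~$\La'$.
\end{lem}

\begin{proof}
The element $rr^*$ is idempotent and generates the same ideal as~$r$,
which gives~(b). Under a homomorphism from $\La^\abs$ to a local ring,
this idempotent goes to $0$ or~$1$. So $r$ and $r^*$ either both go to
zero or go to mutually inverse elements. Hence the image is a field
$k(\p)$, and the homomorphism is determined by its restriction to~$\La$.
Conversely, the same rule extends any homomorphism from $\La$ to a
field. This proves~(a).

For~(c), let $X\subset\La$ run over the finite subsets. Define $\La_X$
by the generators $r^*$ and the relations~\eqref{abs-relations} for
$r\in X$, and let $t$ be the product of the nonzero elements of~$X$.
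Part~(d) holds because $(\La')^\abs\ot_{\La'}R'$ is an algebra over
$\La^\abs\ot_\La R$.
\end{proof}

\begin{lem}\label{limit-lem}
Let $F_0\rarrow F_1\rarrow\dotsb$ be a sequence of $R$-modules with
inductive limit $F_\infty$, and let $C$ be an $R$-module. If all the
maps $\Ext^1_R(F_{n+1},C)\rarrow\Ext^1_R(F_n,C)$ are surjective, then so
is $\Ext^1_R(F_\infty,C)\rarrow\Ext^1_R(F_0,C)$.
\end{lem}

\begin{proof}
The long exact sequence attached to the telescope
$0\rarrow\bigoplus_nF_n\rarrow\bigoplus_nF_n\rarrow F_\infty\rarrow0$
shows that $\Ext^1_R(F_\infty,C)$ maps onto
$\varprojlim_n\Ext^1_R(F_n,C)$. By assumption, this projective limit
maps onto $\Ext^1_R(F_0,C)$.
\end{proof}

The next proof uses Main Lemma~\ref{main-lemma} and Main
Proposition~\ref{main-prop}. These are proved, independently of it, in
Sections~\ref{ml-secn} and~\ref{mpr-secn}.

\begin{prop}\label{countable-prop}
Let $R$ be an algebra over a Noetherian ring~$\La$. Every countably
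generated flat $R$-module that is constructibly projective relative to
$\La$ is $\La$-very flat.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume that $\La\ne0$ and that the
proposition holds over $\La/t\La$, for all algebras and modules, whenever
$t\ne0$. Let $\sK$ be the class of $R$-modules satisfying the
assumptions. By Lemma~\ref{abs-lem}(d),
\begin{equation}\label{induction-hyp}
 F/tF\text{ is $\La$-very flat over $R/tR$ for all $F\in\sK$ and }
 0\ne t\in\La.
\end{equation}

Case~I: there are nonzero $a,b\in\La$ with $ab=0$. For $F\in\sK$, the
module $F[a^{-1}]=(F/bF)[a^{-1}]$ is $\La$-very flat over $R[a^{-1}]$
by~\eqref{induction-hyp} and Lemma~\ref{basic-lem}(b). Main
Lemma~\ref{main-lemma}(b) with $r=a$ shows that $F$ is $\La$-very flat.

Case~II: $\La$ is an integral domain. Fix a $\La$-contraadjusted
$R$-module~$C$. Given $F\in\sK$ and $x\in F$, take $t$, $P$ and $F'$ from
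Main Proposition~\ref{main-prop}. Then $F'\in\sK$. Since
$\Ext^1_R(P,C)=0$, the first of the two maps
\[
 \Ext^1_R(F',C)\rarrow\Ext^1_R(F[t^{-1}],C)\rarrow\Ext^1_R(F,C)
\]
is surjective. The second one is surjective by~\eqref{induction-hyp} and
Main Lemma~\ref{main-lemma}(a). Thus any element of a module in $\sK$ is
annihilated by some morphism in $\sK$ that induces a surjection on
$\Ext^1_R({-},C)$.

Now construct a sequence $F=F_0\rarrow F_1\rarrow\dotsb$ of such
morphisms. Fix an enumeration $n\mapsto(m(n),i(n))$ of all pairs of
nonnegative integers with $m(n)\le n$. As soon as $F_m$ is constructed,
choose its generators $x_{m,i}$, $i\ge0$. Let $F_n\rarrow F_{n+1}$
annihilate the image of $x_{m(n),i(n)}$. Then $\varinjlim_nF_n=0$, and
Lemma~\ref{limit-lem} gives $\Ext^1_R(F,C)=0$.
\end{proof}

\Section{Divisibility of Ext and the Main Lemma}\label{ml-secn}

The argument below is a form of Nakayama's lemma for contramodules
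(cf.~\cite{Pcta}), applied to the module $\Ext^1_R(F,C)$ rather than
to~$C$. This is why the torsion in $R$ plays no role.

\begin{proof}[Proof of Main Lemma~\ref{main-lemma}]
(a) Let ${}_rC\subset C$ be the kernel of multiplication by~$r$. By
Lemma~\ref{basic-lem}(a,c,d),
\begin{align*}
 \Ext^2_R(F,{}_rC)&=\Ext^2_{R/rR}(F/rF,{}_rC)=0,\\
 \Ext^1_R(F,C/rC)&=\Ext^1_{R/rR}(F/rF,C/rC)=0.
\end{align*}
Multiplication by $r$ factorizes as a surjection $C\rarrow rC$ with
kernel ${}_rC$, followed by an injection $rC\rarrow C$ with cokernel
$C/rC$. So both of these maps induce surjections on $\Ext^1_R(F,{-})$.
Hence $r$ acts surjectively on $\Ext^1_R(F,C)$. Apply
Lemma~\ref{limit-lem} to the sequence
$F\xrightarrow{r}F\xrightarrow{r}\dotsb$, whose inductive limit is
$F[r^{-1}]$.

(b) By Lemma~\ref{basic-lem}(b), $\Ext^1_R(F[r^{-1}],C)=0$. Now use~(a).
\end{proof}

\Section{Annihilating an Element}\label{mpr-secn}

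A morphism of $R$-modules $f$ is \emph{fiberwise injective} if
$k(\q)\ot_Rf$ is injective for all $\q\in\Spec R$. Recall that a morphism
into a flat module is a pure monomorphism if and only if it is injective
with flat cokernel.

\begin{lem}\label{purity-lem}
Over any ring $R$, a fiberwise injective morphism $f\colon G\rarrow H$
from a very flat module to a flat module is a pure monomorphism.
\end{lem}

\begin{proof}
First let $G=R$. By the Govorov--Lazard theorem, $f$ is a filtered
inductive limit of morphisms $R\rarrow P_\lambda$ with $P_\lambda$
finitely generated free. These are fiberwise injective, hence split
injective. So $f$ is pure.

If $G=R[s^{-1}]$, the previous case over the ring $R[s^{-1}]$ shows that
the composition $G\rarrow H\rarrow H[s^{-1}]$ is a pure monomorphism.
Hence so is~$f$.

Next let $G$ have a filtration $(G_\alpha)$ with quotients of the form
$R[s^{-1}]$. Each $G/G_\alpha$ is flat, so each $G_\alpha\rarrow H$ is
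fiberwise injective. We show by induction that it is a pure
monomorphism. Limit steps are clear. If the claim holds for $\alpha$,
then $H/G_\alpha$ is flat and $G_{\alpha+1}/G_\alpha\rarrow H/G_\alpha$
is fiberwise injective. So this morphism is injective with flat
cokernel, which gives the claim for $\alpha+1$.

In general, $G\oplus G'$ has such a filtration for some $G'$, and we
apply the above to $f\oplus\mathrm{id}_{G'}$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{main-prop}]
Put $A=\La^\abs\ot_\La R$ and $F_A=A\ot_RF$. We keep the same notation
for elements and maps after base change.

Since $F_A$ is projective, we can write $x=\sum_{i=1}^n\phi_i(x)f_i$
with $f_i\in F_A$ and $A$-linear forms $\phi_i$ on~$F_A$. Expanding the
$f_i$ as $A$-linear combinations of elements of $F$, we may assume that
they come from~$F$. So there are morphisms $\pi\colon R^n\rarrow F$ and
$\phi\colon F_A\rarrow A^n$ with $\pi\phi(x)=x$ in~$F_A$. The vector
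$y=\phi(x)\in A^n$ and the $n\times n$ matrix $u=\phi\pi$ over $A$
satisfy
\begin{equation}\label{two-equations}
 \pi(y)=x,\qquad u(y)=y.
\end{equation}

In the notation of Lemma~\ref{abs-lem}(c), the entries of $y$ and $u$
lift to some $\La_X\ot_\La R$ in such a way that the
equations~\eqref{two-equations} hold in $\La_X\ot_\La F$ and in
$(\La_X\ot_\La R)^n$. Invert a nonzero $t\in\La$ with
$\La_X[t^{-1}]=\La[t^{-1}]$, and put $P=R[t^{-1}]^n$. We obtain an
element $y\in P$ and an endomorphism $u$ of $P$ that
satisfy~\eqref{two-equations} in $F[t^{-1}]$ and $P$, and such that
$u=\phi\pi$ over $A[t^{-1}]$. The map $\phi$ itself need not descend to
$R[t^{-1}]$.

Let $F'$ be the cokernel of
\[
 j\colon P\rarrow F[t^{-1}]\oplus P,\qquad j(p)=(\pi(p),\,p-u(p)).
\]
The morphism $A\ot_Rj$ has the left inverse $(f,p)\mapsto\phi(f)+p$. By
Lemma~\ref{abs-lem}(a), $j$ is fiberwise injective. By
Lemma~\ref{purity-lem}, $j$ is injective and $F'$ is flat.

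Furthermore, $A\ot_RF'$ is a direct summand of
$(F_A\oplus A^n)[t^{-1}]$, which is a direct summand of $F_A\oplus A^n$
by Lemma~\ref{abs-lem}(b). So $A\ot_RF'$ is projective. Finally,
$j(y)=(x,0)$ by~\eqref{two-equations}, so $x$ goes to zero in~$F'$.
\end{proof}

\Section{Modules of Arbitrary Size}

In the next two lemmas, $R\rarrow A$ is any ring homomorphism and $F$ is
a flat $R$-module such that $F_A=A\ot_RF$ is projective. We write
$F=\varinjlim P_\lambda$, where $(P_\lambda)$ is a directed system of
finitely generated free $R$-modules.

\begin{lem}\label{factorization-lem}
For every $\lambda$ there is $\mu\ge\lambda$ such that the transition map
$A\ot_RP_\lambda\rarrow A\ot_RP_\mu$ factorizes through the canonical map
$A\ot_RP_\lambda\rarrow F_A$.
\end{lem}

\begin{proof}
By projectivity, there are maps $\phi\colon F_A\rarrow A^n$ and
$\pi\colon A^n\rarrow F_A$ such that $\pi\phi$ is the identity on the
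image of $A\ot_RP_\lambda$. Lift $\pi$ to
$\pi'\colon A^n\rarrow A\ot_RP_\nu$ with $\nu\ge\lambda$. Consider two
maps $A\ot_RP_\lambda\rarrow A\ot_RP_\nu$: the transition map, and the
canonical map to $F_A$ followed by $\pi'\phi$. They become equal in
$F_A$, hence already in some $A\ot_RP_\mu$.
\end{proof}

\begin{lem}\label{countable-piece-lem}
Suppose that $F_A=\bigoplus_{i\in I}Q_i$ with all $Q_i$ countably
generated, and let $x\in F$. Then there are a countably generated flat
$R$-module $G$ and a morphism $f\colon G\rarrow F$ such that $x\in f(G)$
and $A\ot_Rf$ is an isomorphism onto $\bigoplus_{i\in J}Q_i$ for some
$J\subset I$.
\end{lem}

\begin{proof}
Fix a sequence of generators of each~$Q_i$. Choose $\lambda_0$ so that
$x$ comes from $P_{\lambda_0}$. Given $\lambda_n$, let $J_n\subset I$ be
the smallest set such that the image of $A\ot_RP_{\lambda_n}$ lies in
$\bigoplus_{i\in J_n}Q_i$. This set is finite. Choose
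$\lambda_{n+1}\ge\lambda_n$ as in Lemma~\ref{factorization-lem}, and so
large that the image of $A\ot_RP_{\lambda_{n+1}}$ contains the first $n$
generators of $Q_i$ for each $i\in J_n$.

Put $G=\varinjlim_nP_{\lambda_n}$ and $J=\bigcup_nJ_n$. The first
condition on $\lambda_{n+1}$ makes $A\ot_RG\rarrow F_A$ injective. The
second one makes its image equal to $\bigoplus_{i\in J}Q_i$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt-relative}]
Put $A=\La^\abs\ot_\La R$.

``Only if'': a $\La$-very flat module $F$ is flat, and $A\ot_RF$ is a
direct summand of a transfinite extension of modules $A[r^{-1}]$ with
$r\in\La$. These are projective by Lemma~\ref{abs-lem}(b), so
$A\ot_RF$ is projective. Noetherianity is not used here.

``If'': by Kaplansky's theorem~\cite{Ka}, the projective module
$A\ot_RF$ is a direct sum $\bigoplus_{i\in I}Q_i$ of countably generated
modules. We construct a continuous chain of submodules
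$F_\alpha\subset F$, starting with $F_0=0$, such that
\begin{enumerate}
\item[(i)] $F/F_\alpha$ is flat;
\item[(ii)] the image of $A\ot_RF_\alpha$ in $A\ot_RF$ is
$\bigoplus_{i\in I_\alpha}Q_i$ for some $I_\alpha\subset I$;
\item[(iii)] $F_{\alpha+1}/F_\alpha$ is nonzero and $\La$-very flat.
\end{enumerate}
Conditions (i) and~(ii) pass to unions of chains. Suppose that
$F_\alpha\ne F$. Apply Lemma~\ref{countable-piece-lem} to a nonzero
element of $F/F_\alpha$ and to the decomposition
$A\ot_R(F/F_\alpha)=\bigoplus_{i\notin I_\alpha}Q_i$. We get a nonzero
morphism $f\colon G\rarrow F/F_\alpha$.

The module $A\ot_RG$ is projective, so $G$ is $\La$-very flat by
Proposition~\ref{countable-prop}. The map $A\ot_Rf$ is split injective,
so $f$ is fiberwise injective by Lemma~\ref{abs-lem}(a). By
Lemma~\ref{purity-lem}, $f$ is injective with flat cokernel. Let
$F_{\alpha+1}$ be the preimage of $f(G)$ in~$F$. Then (i)--(iii) hold.

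The chain increases strictly, so it reaches~$F$. By
Lemma~\ref{basic-lem}(a), $F$ is $\La$-very flat.
\end{proof}

This also proves Main Theorem~\ref{mt-noetherian}.

\Section{Examples and Applications}

We use the generic freeness lemma \cite[Lemme~6.9.2]{EGA}: a finitely
generated module over a finitely generated algebra over a Noetherian
domain $\La$ becomes free over $\La[a^{-1}]$ for some nonzero $a\in\La$.

\begin{cor}[{\cite[Main Theorem~1.2]{PS}}]\label{ps-cor}
Over any ring $R$, every $R$-flat finitely presented module $F$ over a
finitely presented $R$-algebra is very flat.
\end{cor}

\begin{proof}
The two presentations involve only finitely many coefficients, which
generate a Noetherian subring $\La\subset R$. Then $F=R\ot_\La F_0$,
where $F_0$ is a finitely generated module over a finitely generated
$\La$-algebra. By Main Theorem~\ref{mt-relative}, it is enough to show
that $\La^\abs\ot_\La F_0$ is projective over $\La^\abs$.

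If it is not, let $I\subset\La$ be an ideal maximal with the property
that $F_0$ does not become projective over $B=\La^\abs/I\La^\abs$. For
$a\in\La\setminus I$ we have $B=B/aB\times B[a^{-1}]$, and $F_0$ becomes
projective over the first factor. So it is enough to find such an $a$
for which $F_0$ becomes projective over $B[a^{-1}]$. If $I$ is prime,
generic freeness over $\La/I$ provides one. Otherwise take $a,b\notin I$
with $ab\in I$; then $B[a^{-1}]$ is an algebra over $B/bB$.
\end{proof}

The next proposition, together with Main Theorem~\ref{mt-noetherian},
proves Main Theorem~\ref{mt-open}.

\begin{prop}\label{open-prop}
Let $F$ be a flat $R$-module, and put $A=R^\abs$.
\par\textup{(a)} If $A\ot_RF$ is projective, in particular if $F$ is very
flat, then all the sets $U(x_1,\dots,x_n)$ are open.
\par\textup{(b)} If $R$ is Noetherian, $F$ is countably generated, and
all these sets are open, then $A\ot_RF$ is projective.
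\end{prop}

\begin{proof}
Write $F=\varinjlim P_\lambda$ as before. Elements $x_1,\dots,x_n$
define a map $g\colon R^n\rarrow F$, which lifts to compatible maps
$g_\lambda\colon R^n\rarrow P_\lambda$ for large~$\lambda$.

(a) By Lemma~\ref{factorization-lem}, there is $\mu$ such that $g$ and
$g_\mu$ have the same kernel in every fiber. So $U(x_1,\dots,x_n)$ is
the set where the matrix $g_\mu$ has rank~$n$, and this set is open.

(b) Let $V^d$ and $V^d_\lambda$ be the sets of points where $g$ and
$g_\lambda$, respectively, have rank at least~$d$. Both are open, the
first one by assumption. As $R$ is Noetherian, the sets
$V^d_\lambda\setminus V^d$ are constructible. They decrease with
$\lambda$, and their intersection is empty. The constructible topology
is compact, so they are empty for some $\lambda$ and all $d\le n$.

Thus $g$ and $g_\lambda$ have the same kernel in every fiber. By
Lemma~\ref{abs-lem}(a), the maps $A\ot_Rg$ and $A\ot_Rg_\lambda$ have the
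same kernel. Finitely presented $A$-modules are flat, hence projective.
So the image of $A\ot_Rg_\lambda$ is a direct summand of
$A\ot_RP_\lambda$, and therefore the image of $A\ot_Rg$ is projective.

It follows that $A\ot_RF$ is the union of a chain
$N_1\subset N_2\subset\dotsb$ of finitely generated projective
submodules. The quotients $N_{i+1}/N_i$ are finitely presented, hence
projective. So $A\ot_RF$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebra-thm}]
``Only if'': for an $R$-algebra $T$ and $w\in T\ot_RS$, the image in
$\Spec T$ of the principal open set defined by $w$ is the set $U(1)$ for
the $T$-module $(T\ot_RS)[w^{-1}]$. It is open by
Proposition~\ref{open-prop}(a).

``If'': we must show that $(T\ot_RS)[w^{-1}]$ is a very flat $T$-module.
The element $w$ is defined over a finitely generated $R$-subalgebra of
$T$, so we may assume that $T$ is Noetherian. The $T$-algebra
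$(T\ot_RS)[w^{-1}]$ inherits all the assumptions on~$S$. So it suffices
to prove that $S$ is a very flat $R$-module.

Given $x_1,\dots,x_n\in S$, consider the element
\[
 d=\sum\nolimits_\sigma\sgn(\sigma)\,
 x_{\sigma(1)}\ot\dotsb\ot x_{\sigma(n)}
\]
of the $n$-th tensor power $S^{\ot n}$ over $R$, where $\sigma$ runs
over all permutations. One has $\p\in U(x_1,\dots,x_n)$ if and only if
$d\ne0$ in $k(\p)\ot_RS^{\ot n}$. This ring is reduced, being a tensor
product of geometrically reduced algebras over a field. Hence
$U(x_1,\dots,x_n)$ is the image of $\Spec S^{\ot n}[d^{-1}]$. The map
$\Spec S^{\ot n}\rarrow\Spec R$ is a composition of base changes of
$\Spec S\rarrow\Spec R$, so it is open. Apply Main
Theorem~\ref{mt-open}.
\end{proof}

The assumption on the fibers cannot be omitted. The square-zero extension
$\boZ\oplus\boQ$ is flat and universally open over $\boZ$, but not very
flat.

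\begin{ex}
Here is a very flat $\boZ$-algebra that is not universally very flat.
For a prime number $p$, put $\tau_p=\lfloor\log p\rfloor$. For every
nonzero $g\in\boZ[x]$ we have $0<|g(\tau_p)|<p$ for large $p$, and
therefore
\begin{equation}\label{generic-tau}
 g(\tau_p)\not\equiv0\pmod p\quad\text{for all but finitely many }p.
\end{equation}
Let $S\subset\boQ[x]$ be the subring generated by $x$ and all the
elements $(x-\tau_p)^p/p$. Its localization at $p$ is
$\boZ_{(p)}[x,z]/(pz-(x-\tau_p)^p)$. Sending $z$ to zero gives a
homomorphism $S\rarrow E_p=\boF_p[x]/(x-\tau_p)^p$.

Let $0\ne s\in S$ and $f_1,\dots,f_n\in S[s^{-1}]$. If the $f_i$ are
linearly dependent over $\boQ$, a primitive integral relation shows that
$U(f_1,\dots,f_n)$ is empty. Suppose they are independent. Choose
integers $m\ge1$ and $N\ge0$ such that $ms$ and all $g_i=ms^Nf_i$ lie in
$\boZ[x]$. For large $p$, both $m$ and $ms$ are invertible in $E_p$
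by~\eqref{generic-tau}, and the $g_i$ are linearly independent in~$E_p$.
So the $f_i$ are independent in $S[s^{-1}]/pS[s^{-1}]$. Thus
$U(f_1,\dots,f_n)$ omits only finitely many closed points. By Main
Theorem~\ref{mt-open}, $S$ is a very flat $\boZ$-algebra.

Now consider the $\boZ[t]$-module $S[t][(t-x)^{-1}]$. Its set $U(1)$
contains the generic point. It contains none of the points
$(p,t-\tau_p)$, since $x-\tau_p$ is nilpotent in $S/pS$. These points
are dense in $\Spec\boZ[t]$ by~\eqref{generic-tau}. So $U(1)$ is not
open, and $S[t]$ is not a very flat $\boZ[t]$-algebra.
\end{ex}

\Section{Descent along Surjective Morphisms}

\begin{lem}\label{abs-descent-lem}
Let $R\rarrow S$ be a ring homomorphism that is surjective on the
spectra, and let $F$ be an $R$-module such that $S\ot_RF$ is very flat
over~$S$. Then $R^\abs\ot_RF$ is projective over $R^\abs$.
\end{lem}

\begin{proof}
The $S^\abs$-module $S^\abs\ot_RF$ is projective by the ``only if'' part
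of Main Theorem~\ref{mt-relative}, which holds for all rings. By
Lemma~\ref{abs-lem}(a), the homomorphism $R^\abs\rarrow S^\abs$ is flat
and surjective on the spectra. A module that becomes projective after a
faithfully flat base change is projective (\cite{RG},
\cite[Theorem~9.6]{Pe}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent-thm}]
Part~(a) follows from Lemma~\ref{abs-descent-lem} and Main
Theorem~\ref{mt-noetherian}.

For~(b) we argue as in \cite[Section~10]{PS}, with Main
Lemma~\ref{main-lemma} in place of the lemmas used there. Write
$S=R\ot_\La S_0$, where $\La\rarrow R$ is a homomorphism from a
Noetherian ring and $S_0$ is a finitely generated $\La$-algebra. The
assumptions are preserved by reduction modulo ideals of~$\La$. By
Noetherian induction, we may assume that $\La\ne0$ and that $F/aF$ is
very flat over $R/aR$ for all nonzero $a\in\La$. By the main lemma, it
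suffices to find a nonzero $a$ such that $F[a^{-1}]$ is very flat over
$R[a^{-1}]$.

If $ab=0$ with $a,b\ne0$, then $F[a^{-1}]=(F/bF)[a^{-1}]$ is very flat.
If $\La$ is a domain, generic freeness gives $a\ne0$ such that
$S'=S[a^{-1}]$ is a free module over $R'=R[a^{-1}]$. We may assume that
$R'\ne0$. Then $S'\ne0$, by surjectivity on the spectra. So $F[a^{-1}]$
is a direct summand of the $R'$-module $S'\ot_RF$. The latter is very
flat over $S'$, and all the modules $S'[s^{-1}]$ are very flat over $R'$
by Corollary~\ref{ps-cor}. By Lemma~\ref{basic-lem}(a), $S'\ot_RF$ is
very flat over $R'$, and hence so is $F[a^{-1}]$.
\end{proof}

\Section{Failure of Faithfully Flat Descent}

For a module $H$ and a ring element $r$, let $h_r(H)$ be the submodule of
all $w_0\in H$ that extend to a sequence $w_0,w_1,\dotsc\in H$ with
$rw_{n+1}=w_n$. The counterexample rests on the fact that membership in
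$h_r$ does not descend along faithfully flat homomorphisms.

\subsection{The building block}
Fix a countable field $k$, and put
$D=k[\eps_1,\eps_2,\dotsc]/(\eps_1^2,\eps_2^2,\dotsc)$. The system of
equations
\begin{equation}\label{delta-system}
 \delta_n=1+\eps_n\delta_{n+1},\qquad n\ge1,
\end{equation}
has no solution in $D$, because every monomial $\eps_1\dotsm\eps_n$
would have to occur in~$\delta_1$.

Let $M$ be the free $D$-module with basis $b_0,b_1,\dotsc$ and
$c_1,c_2,\dotsc$. Make it a module over the polynomial ring $D[r]$ by
the rules $rb_0=rc_1=0$, \ $rb_1=b_0$, and
\[
 rb_{n+1}=b_n-c_n,\qquad rc_{n+1}=\eps_nc_n\qquad(n\ge1).
\]
Let $B=D[r]\oplus M$ be the ring in which $M$ is an ideal of square
zero, and put $a=b_0$. Then $ra=0$ and $a\in rB$. The ideal $M$ consists
exactly of the elements annihilated by powers of~$r$.

Let $\n\subset B$ be the ideal generated by $r$, $M$ and all~$\eps_n$.
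Then $B/\n=k$, and $B/rB$ is a local ring whose maximal ideal $\n/rB$
consists of nilpotent elements.

\begin{lem}\label{block-lem}
One has $a\notin h_r(B)$. On the other hand, $a\in h_r(B')$ for every
$B$-algebra $B'$ in which the system~\eqref{delta-system} is solvable.
\end{lem}

\begin{proof}
Suppose that $w_0=a$ and $rw_{n+1}=w_n$ in~$B$. Then all $w_n$ lie
in~$M$. Let $\beta_n$ and $\theta_n$ be the coefficients of $b_n$ and
$c_n$ in~$w_n$. Comparing coefficients gives $\beta_{n+1}=\beta_n$, so
that $\beta_n=1$ for all $n$, and $\theta_n=-1+\eps_n\theta_{n+1}$ for
$n\ge1$. So $\delta_n=-\theta_n$ solves~\eqref{delta-system} in $D$,
which is impossible.

Conversely, given a solution in $B'$, put $w_0=b_0$ and
$w_n=b_n-\delta_nc_n$ for $n\ge1$. Then $rw_{n+1}=w_n$ for all~$n$.
\end{proof}

Call a $B$-module $H$ \emph{good} if it is flat and $H/rH$ is free over
$B/rB$. Good modules are closed under transfinite extensions.

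For any $k$-algebra $T$ and any $s\in B\ot_kT$, the $B$-module
$(B\ot_kT)[s^{-1}]$ is good. Indeed, it is flat. Let $s_0\in T$ be the
reduction of $s$ modulo~$\n$. Then $s-s_0$ is nilpotent modulo~$r$, so
the reduction of our module modulo $r$ is $(B/rB)\ot_kT[s_0^{-1}]$.

\begin{lem}\label{good-lem}
If $H$ is good and $g\in H$ satisfies $ag\in h_r(H)$, then $g\in\n H$.
\end{lem}

\begin{proof}
Suppose that $g\notin\n H$. Then the class of $g$ is part of a basis of
$H/rH$. Lifting this basis, we get a free $B$-module $L$, a basis element
$e\in L$, and a morphism $\psi\colon L\rarrow H$ with $\psi(e)=g$ that is
an isomorphism modulo~$r$. Both modules are flat. So $N\ot_B\psi$ is an
isomorphism whenever $r^nN=0$, by induction on $n$, and hence also for
$N=M$. Thus $\psi$ restricts to an isomorphism $ML\simeq MH$.

Let $w_0=ag$ and $rw_{n+1}=w_n$ in~$H$. Each $w_n$ is annihilated by a
power of~$r$. Since $H/MH$ is flat over $D[r]$, all $w_n$ lie in $MH$.
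Transport them to $ML$ and take the coordinate at~$e$. This shows that
$a\in h_r(B)$, contradicting Lemma~\ref{block-lem}.
\end{proof}

\subsection{The module}
Let $B_1,B_2,\dotsc$ be copies of $B$, with elements $r_i$, $a_i$,
$\eps_{i,n}$ and ideals~$\n_i$. Put $R=\bigotimes_{i\ge1}B_i$, the tensor
product being taken over~$k$, and
\begin{equation}\label{S-definition}
 S=R[\delta_{i,n}\mid i,n\ge1]\big/
 (\delta_{i,n}-1-\eps_{i,n}\delta_{i,n+1}).
\end{equation}
The $R$-algebra $S$ is the inductive limit over $N$ of the polynomial
rings $R[\delta_{1,N},\dots,\delta_{N,N}]$. So it is flat with nonzero
fibers, that is, faithfully flat.

Let $F$ be the $R$-module with generators $x_i$ and $u_{i,n}$, where
$i\ge1$ and $n\ge0$, and relations
\[
 u_{i,0}=x_i-a_ix_{i+1},\qquad u_{i,n}=r_iu_{i,n+1}.
\]

\begin{prop}\label{counter-prop}
One has $S\ot_RF\simeq\bigoplus_{i\ge1}S[r_i^{-1}]$. The $R$-module $F$
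is flat, but not very flat.
\end{prop}

\begin{proof}
By Lemma~\ref{block-lem}, there are $w_{i,n}\in S$ with $w_{i,0}=a_i$
and $r_iw_{i,n+1}=w_{i,n}$. Replace the generators $u_{i,n}$ of
$S\ot_RF$ by $v_{i,n}=u_{i,n}+w_{i,n}x_{i+1}$. The relations become
$v_{i,0}=x_i$ and $v_{i,n}=r_iv_{i,n+1}$. This proves the first
assertion. Flatness of $F$ follows by faithfully flat descent.

Suppose that $F$ is a direct summand of a module $G$ with a filtration
$(G_\alpha)$ such that $G_{\alpha+1}/G_\alpha=R[s_\alpha^{-1}]$. Regard
$R_n=\bigotimes_{i\ge n}B_i$ as the quotient ring of $R$ by
$\n_1,\dots,\n_{n-1}$. Put $G^n=R_n\ot_RG$ and
$G^n_\alpha=R_n\ot_RG_\alpha$. Then $G^{n+1}=G^n/\n_nG^n$, and the
$G^n_\alpha$ form a filtration of $G^n$ with quotients
$R_n[s_\alpha^{-1}]$. So every $G^n/G^n_\alpha$ is a good $B_n$-module.

Let $\bar x_n$ be the image of $x_n$ in~$G^n$. There is a morphism
$F\rarrow R_n[r_n^{-1}]$ that sends $x_n$ to $1$, sends $u_{n,j}$ to
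$r_n^{-j}$, and annihilates the other generators. As $F$ is a direct
summand of $G$, it follows that $\bar x_n\ne0$. We will use the
following observation twice.
\begin{enumerate}
\item[$(*)$] If $V\subset G^n$ is a $B_n$-submodule such that
$\bar x_n\in V$ and $G^n/V$ is good, then $\bar x_{n+1}$ belongs to the
image of $V$ in $G^{n+1}$.
\end{enumerate}
Indeed, in $G^n/V$ we have $a_nx_{n+1}=-u_{n,0}\in h_{r_n}(G^n/V)$, and
Lemma~\ref{good-lem} applies.

Let $\rho_n$ be the least ordinal with $\bar x_n\in G^n_{\rho_n}$. It is
a successor ordinal. Applying $(*)$ to $V=G^n_{\rho_n}$ gives
$\rho_{n+1}\le\rho_n$. So there are $\alpha$ and $n$ such that
$\rho_m=\alpha+1$ for all $m\ge n$. Increasing $n$, we may assume that
$s_\alpha\in B_1\ot\dotsb\ot B_{n-1}$. For $m\ge n$, the image of
$s_\alpha$ in $R_m$ then lies in $k$, and it is nonzero because
$G^m_{\alpha+1}\ne G^m_\alpha$. Thus $G^m_{\alpha+1}/G^m_\alpha=R_m$,
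compatibly with the projections $R_m\rarrow R_{m+1}$. Let
$\ell_m\in R_m$ be the class of $\bar x_m$. It is nonzero.

Choose $N\ge n$ with $\ell_n\in B_n\ot\dotsb\ot B_N$. Put
$W_m=B_m\ot\dotsb\ot B_N\subset R_m$ for $n\le m\le N$, and
$W_{N+1}=k\subset R_{N+1}$. We claim that $\ell_m\in W_m$ for all
$n\le m\le N+1$. Suppose that this holds for some $m\le N$, and let
$V\subset G^m_{\alpha+1}$ be the preimage of~$W_m$. The module $G^m/V$
is an extension of $G^m/G^m_{\alpha+1}$ by the free $B_m$-module
$R_m/W_m=B_m\ot_k(R_{m+1}/W_{m+1})$. So it is good, and $(*)$ gives
$\ell_{m+1}\in W_{m+1}$.

Hence, for $m=N+1$, the element $\ell_m$ is a nonzero scalar. However,
$x_m=u_{m,0}+a_mx_{m+1}$ lies in $r_mF$. Since
$R_m=G^m_{\alpha+1}/G^m_\alpha$ is a pure submodule of $G^m/G^m_\alpha$,
we get $\ell_m\in r_mR_m$. This is a contradiction.
\end{proof}

\subsection{Passing to an integral domain}
It remains to lift this example.

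\begin{proof}[Proof of Theorem~\ref{counter-thm}]
Keep $R$, $S$ and $F$ as above. We construct a triple $R'$, $S'$, $F'$
with the required properties.

Write $R=T/I$, where $T$ is a polynomial ring over $k$ in countably many
variables. Let $R'=T[t,It^{-1}]\subset T[t,t^{-1}]$ be the extended Rees
algebra. It is a countable domain, and
$R'/tR'=\bigoplus_{j\ge0}I^j/I^{j+1}$ contains $R$ as a retract. Lift the
elements $\eps_{i,n}$ to $T$, and define $S'$ over $R'$ by the
formula~\eqref{S-definition}. Being an inductive limit of polynomial
rings over $R'$, the ring $S'$ is a domain and is faithfully flat
over~$R'$. Moreover, $S'/tS'=(R'/tR')\ot_RS$.

The module $F$ is flat and countably presented, so it is the inductive
limit of a sequence of finitely generated free modules
\cite[Corollary~2.23]{GT}. Lift the matrices of the transition maps
to~$T$. This gives morphisms $f_n\colon P_n\rarrow P_{n+1}$ of finitely
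generated free $R'$-modules. Put $Q_0=P_0$ and
$Q_{n+1}=P_{n+1}\oplus Q_n$, and let $p_n\colon Q_n\rarrow P_n$ be the
projection. Define $F'$ as the inductive limit of the maps
\[
 Q_n\rarrow Q_{n+1},\qquad q\longmapsto(f_np_n(q),\,tq).
\]
This is a countably presented flat $R'$-module. After $t$ is inverted,
these maps are split injective with free cokernels, so $F'[t^{-1}]$ is
free. Modulo $t$, they factorize as
$Q_n\rarrow P_n\rarrow P_{n+1}\rarrow Q_{n+1}$, so
$F'/tF'\simeq(R'/tR')\ot_RF$.

Consequently, $S'\ot_{R'}F'$ becomes free when $t$ is inverted, and its
reduction modulo $t$ is a base change of the very flat $S$-module
$S\ot_RF$. By Main Lemma~\ref{main-lemma}(b), it is very flat over~$S'$.
On the other hand, $R\ot_{R'}F'\simeq F$, so $F'$ is not very flat by
Proposition~\ref{counter-prop} and Lemma~\ref{basic-lem}(b). The
remaining assertions follow from Lemma~\ref{abs-descent-lem} and
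Proposition~\ref{open-prop}(a).
\end{proof}

\end{document}
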